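\documentclass[12pt,leqno]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{\Large On minimal additive complements of eventually periodic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set $C$ of integers is a minimal additive complement to $W$ if
$C+W=\Z$ and this equality fails once any element of $C$ is removed.
Kiss, S\'andor and Yang characterized the eventually periodic sets $W$
having such a complement by a condition modulo an unspecified integer
$T$. We give a short, self-contained proof of their theorem. The proof
also yields an explicit value of $T$, which answers one of their
questions.
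\end{abstract}

\section{Introduction}

We write $\Z$ for the integers and $\N$ for $\{0,1,2,\dots\}$. A set
$C\subseteq\Z$ is a \emph{complement} to $W\subseteq\Z$ if the sumset
$C+W$ equals $\Z$, and a \emph{minimal complement} if it contains no
smaller complement. The set of least nonnegative residues modulo $m$ of
the elements of $S$ is written $S\bmod m$. We call $D\subseteq\Z$
\emph{$T$-periodic} if $D+T=D$. For a finite set $F$ we put
$\diam F=\max F-\min F$, with $\diam\emptyset=0$.

In 2011, Nathanson \cite{nath} showed that every complement to a
nonempty finite set contains a minimal one, and he asked what happens
for infinite sets. In 2012, Y.-G. Chen and Yang \cite{chenyang} proved
that $W$ has a minimal complement if it is unbounded in both
directions, or if it is bounded below and has arbitrarily long gaps
between consecutive elements.

Kiss, S\'andor and Yang \cite{ksy} then studied the \emph{eventually
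periodic} sets. Up to translation, these are the sets
\begin{equation}\label{def}
W=(m\N+X_m)\cup Y^{(0)}\cup Y^{(1)},
\end{equation}
where $m\ge1$, $X_m\subseteq\{0,1,\dots,m-1\}$, $Y^{(0)}$ is a finite
set of negative elements of $m\Z+X_m$, and $Y^{(1)}$ is a finite set of
integers disjoint from $m\Z+X_m$. For a positive multiple $T$ of $m$,
let $X_T=(m\Z+X_m)\bmod T$. The purpose of this note is to give a
simpler proof of their main result.

\begin{theorem}[{See \cite[Theorem 3]{ksy}}]\label{main}
A set $W$ of the form \eqref{def} has a minimal complement if and only
if, for some positive multiple $T$ of $m$, some set
$C\subseteq\{0,1,\dots,T-1\}$ has the following two properties:

(a) $\bigl(C+(X_T\cup Y^{(1)})\bigr)\bmod T=\{0,1,\dots,T-1\}$;

(b) each $c\in C$ admits a $y\in Y^{(1)}$ with
$c+y\not\equiv c'+x\pmod T$ for all $c'\in C\setminus\{c\}$ and all
$x\in X_T\cup Y^{(1)}$.
\end{theorem}

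Necessity is the harder half. In \cite{ksy}, the pigeonhole principle
gives two identical windows in a minimal complement $E$. The segment
between them is closed up into a cycle, and (a) and (b) are each checked
across the joint by a case analysis. Here we retain at most $m$ elements
of $E$, each with one integer that cannot be represented without it.
These determine a periodic cover of the integers that $Y^{(1)}$ has to
reach, and \emph{any} minimal subcover of the same period satisfies (a)
and (b). No windows have to match, and there is no joint to check.
Sufficiency rests in \cite{ksy} on the proof of Nathanson's theorem,
which we replace by a choice from a finite family.

Kiss, S\'andor and Yang also asked for an explicit upper bound for $T$
\cite[Problem 2]{ksy}. One more paragraph of argument supplies it.

\begin{theorem}\label{bound}
Let $W$ be as in \eqref{def}, let $\ell=\diam Y^{(1)}$, and suppose that
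$W$ has a minimal complement. Then for every multiple $T$ of $m$ with
\[
T\ge m(m+2\ell)
\]
there is a set $C\subseteq\{0,1,\dots,T-1\}$ satisfying (a) and (b), and
$C+T\Z$ is itself a minimal complement to $W$.
\end{theorem}

Later work has extended the sufficient condition. Biswas and Saha
\cite{bs} carried it over to $\Z^d$, while Kwon \cite{kwon}, Ma and Chen
\cite{machen}, and S.-Q. Chen and Yang \cite{sqchen} treated certain
infinite sets $Y^{(1)}$. We know of no other proof of the necessity in
Theorem \ref{main}, and of no earlier bound for $T$.

\begin{remark}
Several ingredients come from earlier work. From \cite{ksy} we take the
use of the residue classes in which a complement is unbounded below, and
the outline of the sufficiency proof: set aside the integers reached by
the periodic part of $W$ and, following Nathanson, cover the rest
minimally. The device of forcing chosen points into a minimal cover, by
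deleting their competitors at well separated places, appears in the
proof of \cite[Lemma 2.1]{sqchen}, where it serves a sufficient
condition. What we add is to make such deletions periodically and to use
them for necessity. No result of these papers is assumed below.
\end{remark}

We do not claim that Theorem \ref{bound} is sharp.

\begin{problem}
How large can the least $T$ in Theorem \ref{main} be, in terms of $m$
and $\ell$?
\end{problem}

\section{Proofs}

Put $Y=Y^{(1)}$, $\ell=\diam Y$ and $P=m\Z+X_m$, so that
\[
P\cap Y=\emptyset,\qquad (P\cap\N)\cup Y\subseteq W\subseteq P\cup Y.
\]
For $D\subseteq\Z$ let $A(D)=\Z\setminus(D+P)$. This set is $m$-periodic
and depends only on $D\bmod m$. The two inclusions above give the
following facts.

\begin{itemize}
\item[(i)] If $d\in D$, $w\in W$ and $d+w\in A(D)$, then $w\in Y$.
\item[(ii)] If $D\cap(b+m\Z)$ is unbounded below and $n\in b+P$, then
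$n\in d+W$ for infinitely many $d\in D$, namely for all $d\le n$ in that
intersection.
\end{itemize}

We say that $D$ \emph{covers} a set $A$ if $A\subseteq D+Y$, that is, if
$D$ meets $n-Y$ for every $n\in A$. The first lemma restates (a) and (b)
in this language.

\begin{lemma}\label{restate}
Let $m\mid T$, $C\subseteq\{0,1,\dots,T-1\}$ and $D=C+T\Z$. Then (a) and
(b) hold if and only if $D$ is minimal under inclusion among the
$T$-periodic sets covering $A(D)$.
\end{lemma}

\begin{proof}
Since $X_T+T\Z=P$, condition (a) says that $D$ covers $A(D)$. Write
$D_c=D\setminus(c+T\Z)$. As $c+Y$ is disjoint from $c+P$, condition (b)
says that, for each $c\in C$, some element of $c+Y$ lies in
$A(D)\setminus(D_c+Y)$. Given (a), this last set is a $T$-periodic
subset of $c+Y+T\Z$. So it meets $c+Y$ exactly when it is nonempty, that
is, when $D_c$ does not cover $A(D)$.
\end{proof}

The second lemma says that distant deletions do not interfere.

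\begin{lemma}\label{delete}
Suppose that $D$ and each of the sets $D\setminus F_j$ $(j\in J)$ cover
$A$, and that $|f-f'|>\ell$ whenever $f\in F_j$, $f'\in F_k$ and
$j\ne k$. Then $D\setminus\bigcup_jF_j$ covers $A$.
\end{lemma}

\begin{proof}
For $n\in A$, the set $n-Y$ has diameter $\ell$, so it meets at most one
$F_j$. Deleting that one from $D$ leaves a point of $n-Y$, and deleting
the others has no effect on $n-Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For each $T$ there are only finitely many $T$-periodic sets, so the
minimal sets chosen below exist.

\emph{Sufficiency.} Let $T$ and $C$ satisfy (a) and (b), and put
$A=A(C)$. By Lemma \ref{restate}, $C+T\Z$ is a minimal $T$-periodic
cover of $A$. Take a multiple $T'>\ell$ of $T$, and let $D$ be minimal
among the $T'$-periodic subsets of $C+T\Z$ covering $A$. The
$T$-periodic set $D+T\Z$ also covers $A$, so it is all of $C+T\Z$, and
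hence $A(D)=A$. Now $D+W$ contains $A$, and by (ii) it contains
$D+P=\Z\setminus A$. Thus $D$ is a complement to $W$.

Suppose that $D\setminus\{d\}$ is a complement for some $d\in D$. By (i)
it covers $A$, and so do its translates $D\setminus\{d+jT'\}$, $j\in\Z$.
By Lemma \ref{delete}, $D\setminus(d+T'\Z)$ covers $A$, contrary to the
choice of $D$. Hence $D$ is a minimal complement.

\emph{Necessity.} Let $E$ be a minimal complement to $W$. Let $S$ be the
set of $i\in\{0,1,\dots,m-1\}$ for which $E\cap(i+m\Z)$ is unbounded
below, and put $B=S+m\Z$ and $A=A(B)$. Both $E\setminus B$ and $W$ are
bounded below, so all elements of $(E\setminus B)+W$ exceed some integer
$N$. Every $n\le N$ therefore lies in $(E\cap B)+W$, and (i) shows that
\begin{equation}\label{tail}
E\cap B\ \text{ covers }\ A\cap(-\infty,N].
\end{equation}
Since $A$ and $B$ are $m$-periodic, it follows that $B$ covers $A$.

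For each $i\in S$, choose $e_i\in E\cap(i+m\Z)$ with
$e_i+Y\subseteq(-\infty,N-\ell]$. As $E$ is minimal, some $n_i\in e_i+W$
lies outside $(E\setminus\{e_i\})+W$. Then $n_i\in A$ by (ii), so
$n_i\in e_i+Y$ by (i), and $n_i\le N-\ell$. Put
\[
F_i=(n_i-Y)\setminus\{e_i\},\qquad F=\bigcup_{i\in S}F_i.
\]
The finite set $F$ is disjoint from $E$ by the choice of the $n_i$.
Consequently
\begin{equation}\label{hole}
B\setminus F\ \text{ covers }\ A.
\end{equation}
Indeed, the elements $n\le N$ of $A$ are covered by \eqref{tail}. If
$n\in A$ and $n>N$, then $n-Y$ meets $B$, and it misses $F$ because
$n-n_i>\ell$ for all $i\in S$.

Let $T>\ell+\diam F$ be a multiple of $m$. By \eqref{hole}, every
translate $B\setminus(F+jT)$ covers $A$, so $B\setminus(F+T\Z)$ covers
$A$ by Lemma \ref{delete}.

Finally, let $D$ be minimal among the $T$-periodic subsets of
$B\setminus(F+T\Z)$ covering $A$. For each $i\in S$, the set $D$ meets
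$n_i-Y$ and avoids $F_i$, so it contains $e_i$. Hence $D\bmod m=S$ and
$A(D)=A$. By Lemma \ref{restate}, $C=D\bmod T$ satisfies (a) and (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
We keep the notation of the necessity proof. For each $i\in S$ we have
$e_i\equiv i\pmod m$, $n_i\in A$ and $F_i=(n_i-Y)\setminus\{e_i\}$, and
$B\setminus F_i$ covers $A$ by \eqref{hole}. These four properties
survive when $e_i$, $n_i$ and $F_i$ are translated by a common multiple
of $m$. With $q=m+2\ell$, we may thus arrange that
\[
iq\le n_i<iq+m\qquad(i\in S).
\]
Let $T\ge mq$ be a multiple of $m$. Any two of the integers $n_i+jT$
$(i\in S,\ j\in\Z)$ differ by at least $q-(m-1)=2\ell+1$, so points from
two different sets $F_i+jT$ differ by more than $\ell$. By Lemma
\ref{delete}, $B\setminus(F+T\Z)$ covers $A$, where $F$ is now the union
of the translated $F_i$. The last paragraph of the preceding proof
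applies unchanged and gives a set $C$ satisfying (a) and (b). Since
$T>\ell$, we may take $T'=T$ in the sufficiency proof, and the minimal
complement obtained there is $C+T\Z$.
\end{proof}

\end{document}
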